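\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{oldtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{principle}[theorem]{Principle}
\newtheorem{challenge}{Challenge}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\title[Dimension of the earthworm's trail]{Row sweeping and strict bounds on the dimension of the earthworm's trail}
\author{Claude}
\date{Autonomous unpublished manuscript}

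\begin{document}

\begin{abstract}
An earthworm performs a simple random walk on $\ZZ^2$ and pushes the soil in front of it into the nearest hole. Burdzy, Feng, and Shiraishi showed that after $n$ steps the number of holes is at least of order $n^{3/4}$, and left open whether $3/4$ is the true exponent. We prove that it is not: for some $\varepsilon>0$, the number of holes eventually lies between $n^{3/4+\varepsilon}$ and $n^{1-\varepsilon}$, both in mean and almost surely. Thus, the dimension of the trail is strictly between $3/2$ and $2$. We also prove that the number of holes does not obey a central limit theorem. The obstacle is that a single step can move a hole arbitrarily far. We control this motion by a transport estimate that is uniform over initial configurations. It shows that old holes obstruct digging, and also that an obstructed row can be emptied again at a cost that does not depend on the scale.
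\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Fill every site of $\ZZ^2$ except the origin with a grain of soil, and let an earthworm follow a simple random walk $X_0=0,X_1,X_2,\dots$. A site without soil, including the site occupied by the worm, is called a \emph{hole}. When the worm steps from $p$ to $p+e$, it pushes the grains in front of it along the \emph{ray} $\{p+ke:k\geq1\}$ until a hole absorbs the push. In other words, the set $H$ of holes changes according to the rule
\begin{equation}\label{e:rule}
H\longmapsto
\begin{cases}
(H\setminus\{z\})\cup\{p+e\} & \text{if $z$ is the first point of $H$ on the ray},\\
H\cup\{p+e\} & \text{if the ray misses $H$}.
\end{cases}
\end{equation}
In the second case we say that the step \emph{digs}. Let $H_n$ be the set of holes after $n$ steps and let $S_n=|H_n|$.

We are interested in the size of the trail $H_n$. The walk spreads over a distance of order $\sqrt n$, so growth of the form $S_n\approx n^\alpha$ means that the trail has dimension $2\alpha$. Earthworm models on tori were studied by Burdzy, Chen, and Pal \cite{BCP}, by Burdzy, Ho\l yst, and Pruski \cite{BHP}, and by Billey \emph{et al.} \cite{BBPS}. The dimension of the set of holes in $\ZZ^2$ was investigated numerically by Barnes \emph{et al.} \cite{WXML}. The rigorous theory begins with the following result.

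\begin{oldtheorem}[Burdzy--Feng--Shiraishi \cite{BFS}]\label{t:old}
With high probability, $S_n$ is at least of order $n^{3/4}$.
\end{oldtheorem}

The exponent in Theorem \ref{t:old} comes from the slit plane. A step certainly digs if the walk has never visited its ray. The positions at which this happens are the \emph{tan points} of Benjamini and Wilson \cite{BW}, and the $n$-th position is one with probability of order $n^{-1/4}$; see also \cite{BMS}. In the opposite direction, every hole is a visited site, so $\EE S_n=O(n/\log n)$ by the theorem of Dvoretzky and Erd\H{o}s \cite{DE}. To our knowledge, these are the best previous bounds. They place the exponent in $[3/4,1]$ and exclude neither endpoint, although simulations point to a value somewhat above $3/4$. See \cite[\S4]{BFS} for simulations and open problems. Note that neither bound takes any account of how holes are filled.

\subsection{New results and proof strategy}

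Our main result excludes both endpoints.

\begin{theorem}\label{t:main}
There exists $\varepsilon>0$ such that, for all sufficiently large $n$,
\[
n^{3/4+\varepsilon}\leq\EE S_n\leq n^{1-\varepsilon}.
\]
\end{theorem}

\begin{corollary}\label{c:as}
Almost surely,
\[
\frac34+\varepsilon\leq\liminf_{n\to\infty}\frac{\log S_n}{\log n}\leq\limsup_{n\to\infty}\frac{\log S_n}{\log n}\leq1-\varepsilon.
\]
\end{corollary}

The method also shows that the fluctuations of $S_n$ can be as large as its mean.

\begin{theorem}\label{t:fluct}
We have $0<\limsup_{n\to\infty}\Var(S_n)/(\EE S_n)^2<\infty$. Moreover, $(S_n-\EE S_n)/\sqrt{\Var S_n}$ does not converge in law to a standard normal variable.
\end{theorem}

Both halves of Theorem \ref{t:main} compare the holes that the worm has left in a row with the later steps that push soil along that row. At a given scale these two quantities turn out to have the same order of magnitude, and either one can prevail. We do not know that order of magnitude, so every estimate must be made relative to $\EE S_n$ itself and may lose only a constant factor.

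Section \ref{s:principles} develops comparison principles and a transport functional, which limits how many holes a path can carry across a given distance from any initial configuration. In \S\ref{s:regular}, we bound this functional at a family of \emph{regular scales} and deduce that a worm moving quickly carries very few holes. In \S\ref{s:rows}, we show that holes do not accumulate in a sparse set of rows. They therefore act as a barrier to a fixed proportion of later digging, which gives the upper bound.

The lower bound rests on the \emph{sweeps} of \S\ref{s:sweeps}. In a sweep, the worm crosses a prescribed ray quickly, moves behind it, and then pushes enough soil to fill every hole that it left on the ray. A sweep costs a constant factor in probability, and it may be inserted or omitted at each of logarithmically many scales. Summing over these choices gains a power of $n$ over the tan points. The theorems are assembled in \S\ref{s:final}.

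\section{Three challenges on the earthworm's trail}

Our arguments do not identify the exponent or prove that it exists. We record three problems that remain.

\begin{challenge}[Exponent Challenge]
Prove that $\log\EE S_n/\log n$ converges.
\end{challenge}

The gain at each scale in our proof is the probability of a rather special event, so the resulting value of $\varepsilon$ is extremely small.

\begin{challenge}[Explicit Bound Challenge]
Prove either inequality in Theorem \ref{t:main} with $\varepsilon=1/100$.
\end{challenge}

In $\ZZ^3$, the probability that a random walk avoids a ray decays only logarithmically, and the analogous question concerns a logarithmic correction.

\begin{challenge}[Three-Dimensional Challenge]
Find the order of $\EE S_n$ on $\ZZ^3$.
\end{challenge}

\section{Principles of counting holes}\label{s:principles}

The coordinates of a site $z$ are $x(z)$ and $y(z)$, and \emph{east} is the direction of increasing $x$. Distances and diameters are taken in the maximum norm, and $Q(r)=[-r,r]^2$. A \emph{path} is a finite nearest-neighbor path $\omega$, with subpaths $\omega[s,t]$. The letters $c,C$ denote positive constants that may change from line to line and never depend on $n$. We freely use the invariance principle, the local central limit theorem, and Gaussian tail bounds for simple random walk; see \cite{LL}.

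\begin{definition}
A \emph{process along $\omega$} is the sequence of sets obtained by applying \eqref{e:rule} at each step of $\omega$, starting from any set, finite or infinite, that contains $\omega_0$. The \emph{gap} of a step is the distance from $p$ to $z$ in \eqref{e:rule}, or $\infty$ if the step digs. The \emph{fresh process} of $\omega$ starts from $\{\omega_0\}$, and $N(\omega)$ denotes its number of digging steps.
\end{definition}

Put $a_n=\EE N(X[0,n])=\EE S_n-1$. Then $a_1=1$, and $q_t=a_t-a_{t-1}$ is the probability that the $t$-th step digs.

The next lemma tracks the discrepancies between two coupled systems, in the manner of second class particles \cite{Liggett}.

\begin{lemma}\label{l:compare}
Let $G_t$ and $G'_t$ be processes along the same path, with $G_0\subset G'_0$. Then $G_t\subset G'_t$ for all $t$. If the path stays in a square $B$, then there are at most $|(G'_0\setminus G_0)\cap B|$ steps whose ray meets the current set $G'\cap B$ but not the current set $G\cap B$.
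\end{lemma}

\begin{proof}
Suppose that $G\subset G'$ before a step, and let $D=G'\setminus G$. Let $z$ and $z'$ be the first points of $G$ and $G'$ on the ray. If $z'$ does not exist or $z'=z$, then both sets change in the same way and $D$ is unchanged. Otherwise $z'\in D$. In this case the inclusion persists, and $D$ loses $z'$ and gains $z$, if $z$ exists. Since $z$ lies beyond $z'$, we can have $z\in B$ only if $z'\in B$. Thus, $|D\cap B|$ never increases, and it drops by one at each step of the kind described.
\end{proof}

\begin{principle}[forgetting the past lengthens gaps]\label{p:forget}
By Lemma \ref{l:compare}, the gap of a step in any process is at most its gap in the fresh process of any subpath containing that step. In particular, a digging step still digs when we start later. It follows that $q_t$ is nonincreasing, so $a_n$ is concave. It also follows that
\begin{equation}\label{e:subadd}
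\max\{N(\omega[r,s]),N(\omega[s,t])\}\leq N(\omega[r,t])\leq N(\omega[r,s])+N(\omega[s,t]).
\end{equation}
For the first inequality, note that the number of holes never decreases and that the final holes of $\omega[r,t]$ include those of $\omega[s,t]$.
\end{principle}

\begin{lemma}\label{l:moments}
Let $N=N(X[0,n])$. For all integers $j\geq1$, all $p\geq1$, and all $\eta\in(0,1)$,
\[
\PP(N\geq3ja_n)\leq2^{-j},\qquad \|N\|_p\leq C_pa_n,\qquad \PP(N\geq(1-\eta)a_n)\geq c\eta^2.
\]
\end{lemma}

\begin{proof}
Let $k=\lceil2a_n\rceil\leq3a_n$. Set $\tau_0=0$, and let $\tau_{i+1}$ be the first time $t$ with $N(X[\tau_i,t])=k$. The differences $\tau_{i+1}-\tau_i$ are independent, and each is at most $n$ with probability at most $1/2$ by Markov's inequality. By \eqref{e:subadd}, $N\geq jk$ forces $\tau_j\leq n$. This proves the first bound and hence the second. The third is the Paley--Zygmund inequality.
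\end{proof}

\begin{definition}
Let $g_1,g_2,\dots$ be the gaps in the fresh process of $\omega$. The \emph{transport} of $\omega$ at range $r\geq1$ is
\[
W_r(\omega)=\sum_t\min\{1,g_t/r\}.
\]
\end{definition}

The transport is nonincreasing in $r$. By Principle \ref{p:forget}, it is subadditive under concatenation. For a function $\varphi$ and a set $G$, write $\varphi(G)=\sum_{z\in G}\varphi(z)$.

\begin{lemma}\label{l:transport}
Let $\varphi:\ZZ^2\to[0,1]$ be finitely supported and $(1/r)$-Lipschitz. Every process $G_0,\dots,G_n$ along $\omega$ satisfies $|\varphi(G_n)-\varphi(G_0)|\leq W_r(\omega)$.
\end{lemma}

\begin{proof}
A step with gap $g$ either adds one hole or moves one hole by less than $g$. It therefore changes $\varphi(G)$ by at most $\min\{1,g/r\}$. Now apply Principle \ref{p:forget}.
\end{proof}

We will twice need to steer the walk to an exact row.

\begin{lemma}\label{l:aim}
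Let $f:[0,1]\to\RR$ be continuous with $f(0)=0$, and let $\delta,A>0$. There is $c>0$ such that, for all large $n$ and all integers $|v|\leq A\sqrt n$, with probability at least $c/\sqrt n$ we have $y(X_n)=v$ and
\[
|x(X_t)-\sqrt nf(t/n)|\leq\delta\sqrt n,\qquad |y(X_t)|\leq(A+3)\sqrt n\qquad\text{for all }t\leq n.
\]
\end{lemma}

\begin{proof}
Condition on the horizontal increments of the first $n-1$ steps. With probability at least $c$, they follow $f$ to within $\delta\sqrt n/2$ and at least $n/3$ of them vanish. The vertical motion is then a walk of between $n/3$ and $n$ independent signs. With probability at least $c/\sqrt n$, it ends at whichever of $v$ and $v-1$ has the correct parity. By the reflection principle and the local central limit theorem, at most half of this probability comes from walks that leave $[-(A+2)\sqrt n,(A+2)\sqrt n]$. The last step then lands in row $v$ with probability at least $1/4$.
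\end{proof}

\section{Regular scales and fast paths}\label{s:regular}

A \emph{scale} is a power of $4$. Whenever $n$ is a scale, we write $R=\sqrt n$.

\begin{definition}
Let $0<\beta<1$. A scale $n$ is \emph{$\beta$-regular} if $a_m\leq(m/n)^\beta a_n$ for every scale $m\leq n$. We call $n$ \emph{regular} if it is $\frac58$-regular and \emph{very regular} if it is $\frac{999}{1000}$-regular.
\end{definition}

The following is a form of the lemma of Pliss \cite{Pliss}.

\begin{lemma}\label{l:pliss}
If exactly $M$ of the scales $4,4^2,\dots,4^k$ are $\beta$-regular, then
\[
\log_4a_{4^k}\leq\beta k+(1-\beta)M.
\]
\end{lemma}

\begin{proof}
The running maximum of the sequence $4^{-\beta j}a_{4^j}$ starts at $1$ and can increase only at a $\beta$-regular scale. Since $a_{4m}\leq4a_m$, it then increases by a factor of at most $4^{1-\beta}$.
\end{proof}

\begin{lemma}\label{l:W}
Let $n$ be $\beta$-regular with $\beta\geq5/8$. For every scale $m\leq n$ and every $p\geq1$,
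\[
\|W_{\sqrt m}(X[0,m])\|_p\leq C_p(m/n)^\beta a_n.
\]
\end{lemma}

\begin{proof}
Divide $[0,m]$ into $4$-adic intervals. Consider a step that does not dig in the fresh process of $X[0,m]$. Let $I$ be the smallest $4$-adic interval containing it such that it does not dig in the fresh process of $X[I]$. A path of one step always digs, so $|I|\geq4$, and the step digs for one of the four children of $I$. Its gap is at most $\diam X[I]$ by Principle \ref{p:forget}. Hence
\[
W_{\sqrt m}(X[0,m])\leq N(X[0,m])+\sum_I\frac{\diam X[I]}{\sqrt m}\sum_{J\text{ child of }I}N(X[J]).
\]
By Lemma \ref{l:moments} and the Cauchy--Schwarz inequality, the term indexed by $I$ has $L^p$ norm at most $C_p(|I|/m)^{1/2}a_{|I|}$. There are $m/4^i$ intervals of length $4^i$. The total is therefore at most
\[
C_p\sum_{4^i\leq m}(m/4^i)^{1/2}a_{4^i}\leq C_p(m/n)^\beta a_n\sum_{4^i\leq m}(4^i/m)^{\beta-1/2},
\]
and the last sum is bounded.
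\end{proof}

\begin{lemma}[fast paths carry few holes]\label{l:fast}
Let $\gamma:[0,1]\to\RR^2$ be Lipschitz with $\gamma(0)=0$, and let $\eta\in(0,1)$. There is $c>0$ such that, for every large regular $n$, there is an integer $T\leq\eta n$ for which
\[
\PP\Big(\max_{t\leq T}\dist(X_t,R\gamma(t/T))\leq\eta R\ \text{ and }\ W_R(X[0,T])\leq\eta a_n\Big)\geq c.
\]
\end{lemma}

\begin{proof}
Let $A$ be the Lipschitz constant of $\gamma$ and let $M$ be a large power of $2$. Put $m=n/M^2$ and $T=Mm$, so that $\sqrt m=R/M$. Divide $[0,T]$ into $M$ blocks of $m$ steps. Ask that the $j$-th block have diameter at most $(A+2)\sqrt m$ and displacement within $\eta\sqrt m/2$ of $R\gamma(j/M)-R\gamma((j-1)/M)$. This target has norm at most $A\sqrt m$. Thus, for large $m$, the request is met with probability at least $2c_1$, where $c_1>0$ depends only on $A$ and $\eta$. By Lemma \ref{l:W} and Markov's inequality, with probability at least $c_1$ the block meets the request and also satisfies $W_{\sqrt m}\leq(C/c_1)M^{-5/4}a_n$.

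With probability at least $c_1^M$, all blocks have these properties. The walk is then always within $\eta R/2+(2A+2)R/M$ of its prescribed position, and subadditivity gives $W_R(X[0,T])\leq(C/c_1)M^{-1/4}a_n$. Choose $M$ sufficiently large in terms of $A$ and $\eta$.
\end{proof}

For a path of $n$ steps from the origin, let $d(y)$ be the number of eastward steps in row $y$ that dig in its fresh process.

\begin{lemma}\label{l:productive}
There are an integer $L\geq1$ and a constant $c>0$ such that, for every regular $n$, with probability at least $c$,
\begin{equation}\label{e:productive}
X[0,n]\subset Q(LR),\qquad\sum_yd(y)\geq\frac{a_n}{8},\qquad\sum_yd(y)^2\leq\frac{La_n^2}{R}.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, $\EE\sum_yd(y)=a_n/4$. Since $\sum_yd(y)\leq N(X[0,n])$, Lemma \ref{l:moments} and the Paley--Zygmund inequality show that the middle condition has probability bounded below. It now suffices to prove that $\EE\sum_yd(y)^2\leq Ca_n^2/R$ and then to take $L$ large.

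Suppose that steps $s$ and $s+k$ both dig and end in the same row. The second of them also digs in the fresh process of the last $\lceil k/2\rceil$ steps up to time $s+k$. This event, the event that step $s$ digs, and the $\lfloor k/2\rfloor$ intervening increments are independent. The intervening increments produce the required vertical displacement with probability at most $C/\sqrt k$. Hence
\[
\EE\sum_yd(y)^2\leq a_n+Ca_n\sum_{k\leq n}\frac{q_{\lceil k/2\rceil}}{\sqrt k}\leq Ca_n\sum_{4^i\leq n}\frac{a_{4^i}}{2^i}\leq\frac{Ca_n^2}{R},
\]
where the last inequality uses regularity.
\end{proof}

The constant $L$ is fixed from now on. We call a path of $n$ steps \emph{productive} if it satisfies \eqref{e:productive} after it is translated to start at the origin.

\section{Isolated strips and the distribution of holes among rows}\label{s:rows}

Throughout this section, $n$ is very regular and $\rho=a_n/n$. Taking $m=1$ in the definition of regularity gives $\rho\geq n^{-1/1000}$.

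\subsection{Isolated strips}

Whether a site is a hole depends on distant parts of the walk. We remove this dependence by passing to a larger set.

\begin{definition}
A \emph{strip} is a set $V=I\times\ZZ$, where $I\subset\ZZ$ is an interval, possibly all of $\ZZ$. Define $H^V_t\subset V$ as follows. Start from $\{0\}\cap V$, apply \eqref{e:rule} at each step of $X$ that ends in $V$, and do nothing at the other steps.
\end{definition}

We claim that
\begin{equation}\label{e:dominate}
H_t\cap V\subset H_t^V\quad\text{for all }t.
\end{equation}
Indeed, a step that ends outside $V$ adds nothing to $H_t\cap V$. If a step ends in $V$, then $V$ meets its ray in an initial segment, so $H_t\cap V$ itself changes by \eqref{e:rule}. This rule preserves inclusions, as in the proof of Lemma \ref{l:compare}.

The set $H^V_n$ is determined by the horizontal increments of $X$ and the positions of $X$ at its visits to $V$. Translating all of these positions vertically translates $H^V_n$ by the same amount.

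\begin{lemma}\label{l:clump}
Let $K\leq R^{1/8}$ be a sufficiently large power of $2$, and partition $\ZZ^2$ into the standard grid of squares of side $b=R/K^8$. There is an event $E_K$ of probability at least $1-K^{-10}$ on which $X[0,n]\subset Q(K^{1/100}R)$ and
\begin{equation}\label{e:clump}
|H^V_n\cap B|\leq K^{1/10}\rho b^2
\end{equation}
for every grid square $B$ and every strip $V$ that contains the $Kb$-neighborhood of $B$.
\end{lemma}

\begin{proof}
Divide $[0,n]$ into $K^{16}$ blocks of $m=b^2$ steps. Note that $(m/n)^{999/1000}a_n\leq K^{2/100}\rho b^2$. Let $E_K$ be the event that
\begin{enumerate}
\item $X[0,n]\subset Q(K^{1/100}R)$;
\item every block has diameter at most $K^{1/100}b$ and transport $W_b\leq K^{3/100}\rho b^2$;
\item at most $K^{3/100}$ blocks come within distance $b$ of any one grid square.
\end{enumerate}
By Gaussian tail bounds and Lemma \ref{l:W} with $p$ large, the probability that (1) or (2) fails decays faster than any power of $K$. When (2) holds, the blocks in (3) start in a square of side $5K^{1/100}b$. From any starting point, the expected number of visits of $(X_{im})_{i\leq K^{16}}$ to such a square is at most $CK^{2/100}\log K$. By the Markov property, the number of visits exceeds $K^{3/100}$ with probability at most $\exp(-K^{1/200})$. When (1) holds, at most $K^{17}$ grid squares are relevant. Thus, $\PP(E_K)\geq1-K^{-10}$.

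Assume that $E_K$ occurs and let $\varphi(z)=\max\{0,1-\dist(z,B)/b\}$. A block that misses the support of $\varphi$ cannot increase $\varphi(H^V_t)$. A block that meets the support stays in $V$. Along that block, $H^V_t$ is an ordinary process, and Lemma \ref{l:transport} applies. Therefore, $|H^V_n\cap B|\leq1+K^{6/100}\rho b^2$. Every block has $W_b\geq1$, so (2) gives $K^{3/100}\rho b^2\geq1$, and \eqref{e:clump} follows.
\end{proof}

\subsection{Holes are spread over many rows}

Lemma \ref{l:clump} does not prevent distant groups of holes from lining up in the same few rows. To exclude this, we slide one strip vertically against another.

\begin{proposition}\label{p:rows}
For every $\theta>0$ there is $U$ with the following property. For all large very regular $n$, with probability at least $1-\theta$, all but $\theta a_n$ points of $H_n$ lie in rows that contain at most $Ua_n/R$ points of $H_n$.
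\end{proposition}

\begin{proof}
Let $A$ be a large power of $2$, depending on $\theta$. For each $j\geq0$ with $2^jA^{100}\leq R^{1/8}$, put
\[
K=K_j=2^jA^{100},\qquad\ell=\ell_j=2^{-j}AR,\qquad\lambda_j=K^{1/2}\rho\ell,\qquad b=R/K^8.
\]
Note that $\ell\geq R/K\geq Kb$ and that $b$ divides $\ell$. Fix $j$ for now. Define
\[
V_i=[i\ell,(i+1)\ell)\times\ZZ,\qquad\widehat V_i=V_{i-1}\cup V_i\cup V_{i+1},\qquad G_i=H_n^{\widehat V_i}\cap V_i.
\]
Call $(i,k)$ a \emph{pair} if $V_i$ meets $Q(AR)$ and $4\leq|i-k|\leq8$. There are at most $K$ pairs. For each pair and each integer $v$, let
\[
F_{ik}(v)=\min\Big\{K^{1/5}a_n,\ \#\{z\in G_i:G_k\text{ has more than $\lambda_j$ points in row }y(z)+v\}\Big\}.
\]

\emph{Step 1: a small shift has little effect.}
A \emph{crossing} is a time interval during which the walk goes from one of $\widehat V_i,\widehat V_k$ to the other and meets neither in between. The crossings are determined by the horizontal increments, and each covers a horizontal distance of at least $\ell\geq R/K$. The probability that some interval of $4n/K^3$ steps covers such a distance is at most $CK^3e^{-cK}$. The probability that some interval of that length has fewer than $n/K^3$ vertical steps is at most $ne^{-cn/K^3}$. Thus, outside an event of probability $K^{-10}$ that depends only on the horizontal increments, every crossing has at least $n/K^3$ vertical steps. In that case there are at most $K^3$ crossings.

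Condition on such horizontal increments and on the vertical steps outside the crossings. The sets $G_i$ and $G_k$ are now functions of the vertical displacements of the crossings, which are independent sums of signs. Let $v\in\{2,4,\dots,2b\}$. Subtract $v$ from the displacement of each crossing towards $\widehat V_k$, and add $v$ to that of each crossing towards $\widehat V_i$. This lowers $G_k$ by $v$ relative to $G_i$, and so turns $F_{ik}(0)$ into $F_{ik}(v)$. Shifting a sum of $m$ signs by an even integer $v$ changes its law by at most $C|v|/\sqrt m$ in total variation. Therefore,
\begin{equation}\label{e:shift}
|\EE F_{ik}(0)-\EE F_{ik}(v)|\leq K^{1/5}a_n\Big(K^{-10}+CK^3\frac{bK^{3/2}}{R}\Big)\leq CK^{-3}a_n.
\end{equation}

\emph{Step 2: averaging over shifts.}
On $E_K$, summing \eqref{e:clump} over the grid squares that meet $Q(K^{1/100}R)$ gives $\sum_i|G_i|\leq K^{1/5}a_n$. In particular, the minimum defining $F_{ik}$ equals its second entry. Also on $E_K$, any $2b$ consecutive rows contain at most $3K^{1/10}\rho\ell b$ points of $G_k$. Hence each $z\in G_i$ is counted in $F_{ik}(v)$ for at most $3K^{-2/5}b$ of the $b$ values of $v$. Each $i$ occurs in ten pairs $(i,k)$, so
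\[
\frac1b\sum_v\sum_{(i,k)}F_{ik}(v)\leq30K^{-1/5}a_n\quad\text{on }E_K.
\]
Combining this with \eqref{e:shift} and $\PP(E_K^c)\leq K^{-10}$, we obtain
\begin{equation}\label{e:marked}
\EE\sum_{(i,k)}F_{ik}(0)\leq CK^{-1/5}a_n.
\end{equation}

\emph{Step 3: summing over distances.}
Mark a point of $H_n$ if it is counted in some $F_{ik}(0)$ for some $j$. Take $A$ sufficiently large. By \eqref{e:marked} and Markov's inequality, with probability at least $1-\theta$ the walk stays in $Q(AR)$, all of the events $E_{K_j}$ occur, and at most $\theta a_n$ points are marked.

Let $z\in H_n$ be unmarked. By \eqref{e:dominate}, the row of $z$ contains at most $10\lambda_j$ holes at a distance in $[4\ell_j,8\ell_j)$ from $z$. These ranges cover all possible distances except those below $4\ell_*$, where $\ell_*\leq2A^{101}R^{7/8}$ is the smallest $\ell_j$. For large $n$ we have $8\ell_*\leq\rho R$. The number of holes in the row of $z$ is therefore at most
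\[
\rho R+10\sum_j\lambda_j\leq(1+40A^{51})\frac{a_n}{R}.\qedhere
\]
\end{proof}

\subsection{Old holes as a barrier}

\begin{theorem}\label{t:deficit}
There is $c>0$ such that $a_{4n}\leq(4-c)a_n$ for all large very regular $n$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:moments}, $|H_n|\geq a_n/2$ with probability bounded below. Apply Lemma \ref{l:clump} with $V=\ZZ^2$ and a large constant $K$, and put $\delta=K^{-8}$. On $E_K$, at most $9K^{1/10}\delta^2a_n\leq a_n/4$ holes lie within distance $\delta R$ of $X_n$. By the symmetry of the four directions, with probability bounded below at least $a_n/16$ holes lie in the half-plane
\[
\Pi=\{z:x(z)>x(X_n)+\delta R\}.
\]
Now apply Proposition \ref{p:rows} with $\theta$ small. We obtain constants $A$ and $U\geq16L$ such that, with probability at least $c$, the walk $X[0,n]$ has diameter at most $AR$ and
\[
\sum_ys(y)\geq a_n/32.
\]
Here $s(y)$ is the number of points of $H_n\cap\Pi$ in row $y(X_n)+y$ if this number is at most $Ua_n/R$, and $s(y)=0$ otherwise.

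Independently, $X[2n,3n]$ is productive with probability at least $c$. Let $d(y)$ be its row counts, measured from $X_{2n}$. Put $d'(y)=d(y)$ if $d(y)\leq Ua_n/R$ and $d'(y)=0$ otherwise. By \eqref{e:productive}, $\sum_yd'(y)\geq a_n/8-La_n/U\geq a_n/16$.

For the middle block $X[n,2n]$, use Lemma \ref{l:aim} with $f(t)=-(L+1)t$. For each integer $|v|\leq(A+L)R$, with probability at least $c/R$ this block avoids $\Pi$, ends at least $LR$ to the west of $X_n$, and has vertical displacement $v$.

Suppose that all three blocks behave as described. Then $X[n,3n]$ avoids $\Pi$. Call a step in the second or third block \emph{lost} if it digs in the fresh process of its own block but not in $(H_t)$. During $[n,3n]$, a hole in $\Pi$ can be filled only by an eastward step in its row. Such a step is lost, because the fresh holes of its block are holes of $(H_t)$ that lie to the west of $\Pi$. Fix $y$. If all holes counted by $s(y)$ are filled by time $3n$, then at least $s(y)$ steps in their row are lost. If one remains, then all steps counted by $d'(y-v)$ are lost. The number of lost steps is thus at least
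\[
\sum_y\min\{s(y),d'(y-v)\}\geq\frac{R}{Ua_n}\sum_ys(y)d'(y-v).
\]
Summing over $v$, we find that the expected number of lost steps is at least
\[
\frac cR\cdot\frac{R}{Ua_n}\cdot\frac{a_n}{32}\cdot\frac{a_n}{16}\geq c'a_n.
\]
By Principle \ref{p:forget}, $N(X[0,3n])$ equals the sum of $N$ over the three blocks minus the number of lost steps. Hence $a_{3n}\leq(3-c')a_n$. Finally, $a_{4n}\leq a_{3n}+a_n$.
\end{proof}

\section{Sweeping a ray}\label{s:sweeps}

\subsection{Overview}

Let $\Lambda=\{(x,0):x\geq1\}$. Call a path that starts at the origin \emph{clear} if the fresh process of its time reversal ends with no hole on $\Lambda$. Let $Y$ be a simple random walk from the origin. Reversing time and using symmetry, we have
\begin{equation}\label{e:clear}
q_{t+1}=\PP(Y[0,t]\text{ is clear}).
\end{equation}
By Lemma \ref{l:compare}, every initial segment of a clear path is clear. Paths that avoid $\Lambda$ are clear, and they correspond to the tan points. The main result of this section shows that they form a vanishing proportion of all clear paths.

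\begin{theorem}\label{t:q}
There is $\kappa>0$ such that $q_t\geq t^{-1/4+\kappa}$ for all large $t$.
\end{theorem}

We construct sweeps in \S\ref{ss:sweeps}, prove two random walk estimates in \S\ref{ss:lemmata}, and combine them in \S\ref{ss:proof}.

\subsection{Sweeps}\label{ss:sweeps}

\begin{definition}
A path $\sigma$ is a \emph{sweep of size $u$} if
\begin{enumerate}
\item[(S1)] $\sigma$ starts within distance $3u$ of $(10u,2000u)$ and stays in $Q(3000u)\setminus Q(u)$;
\item[(S2)] $\sigma$ visits $\Lambda$, and does so only at sites with $6u\leq x\leq14u$;
\item[(S3)] every process along $\sigma$ that starts with no hole in $\Lambda\cup Q(16u)$ ends with no hole on $\Lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:template}
Let $n$ be a large regular scale and let $u=LR$. There is a family $\mathcal T$ of paths of a common length, each starting at $(10u,2000u)$ and ending within distance $2u$ of $(-10u,0)$, with the following properties.
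\begin{enumerate}
\item A simple random walk from $(10u,2000u)$ follows a path in $\mathcal T$ with probability at least $c$.
\item For each $\omega\in\mathcal T$, there are at least $cR$ integers $y\in[-2u,2u]$ such that $\omega+(w,-y)$ is a sweep of size $u$ for every integer $|w|\leq3u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the polygonal curve with successive vertices
\[
(10u,2000u),\quad(10u,-10u),\quad(-10u,-10u),\quad(-10u,0).
\]
Let $\mathcal T$ consist of the paths made of two parts. The first part follows this curve as in Lemma \ref{l:fast} with $\eta=1/16$. The second part is productive, and so stays within distance $2u$ of $(-10u,0)$. Property (1) follows from Lemmas \ref{l:fast} and \ref{l:productive}.

Fix $\omega\in\mathcal T$, and let $G_t$ be the process along $\omega$ that starts from $G_0=\ZZ^2\setminus Q(13u)$. Put $B=Q(12u)$. Apply Lemma \ref{l:transport} with $\varphi(z)=\max\{0,1-\dist(z,B)/u\}$. At the end of the first part, $B$ contains at most $a_n/16$ points of $G_t$. The second part stays in $B$, and its fresh process has at least $a_n/8$ eastward digging steps. By Lemma \ref{l:compare}, the rays of at least $a_n/16$ of these steps contain no point of $G_t\cap B$. By the Cauchy--Schwarz inequality and \eqref{e:productive}, the number of rows containing such a step is at least
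\[
\frac{(a_n/16)^2}{La_n^2/R}=\frac{R}{256L}.
\]

Let $y$ be one of these rows, let $|w|\leq3u$, and put $\xi=(w,-y)$ and $\sigma=\omega+\xi$. The first part of $\sigma$ follows the curve to within $4u$, and the second part stays within $5u$ of $(-10u,0)$. This gives (S1) and (S2).

To check (S3), take a process along $\sigma$ that starts with no hole in $\Lambda\cup Q(16u)$. Its initial set is contained in $G_0+\xi$, so at all times it is contained in $G_t+\xi$. At some time in the second part, the worm is on the negative $x$-axis and $G_t+\xi$ has no point in $\Lambda\cap(B+\xi)$. The sites of $\Lambda$ outside $B+\xi$ were not holes at the start and are never visited by $\sigma$. Thus, at that time there is no hole on $\Lambda$. The rest of $\sigma$ avoids $\Lambda$, so no hole appears there later.
\end{proof}

\subsection{Lemmata}\label{ss:lemmata}

\begin{lemma}[inserting a sweep]\label{l:insert}
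Let $n$ be a large regular scale and let $u=LR$. Start a simple random walk at a site of $Q(2u+1)\setminus Q(2u)$ whose distance from $\Lambda$ is at least $u/5$. There is a stopping time such that, with probability at least $c$, the walk up to that time consists of a path in $Q(30u)\setminus(\Lambda\cup Q(u))$ followed by the reversal of a sweep of size $u$.
\end{lemma}

\begin{proof}
By the invariance principle, with probability at least $c$ the walk comes within distance $u/2$ of $(-10u,0)$ before it leaves $Q(30u)\setminus(\Lambda\cup Q(u))$. From the first such time, let it take $n$ steps, and then as many steps as a path in $\mathcal T$ has. Stop it there.

Fix $\omega\in\mathcal T$ with endpoint $z$, and fix one of the integers $y$ in Lemma \ref{l:template}(2). Apply Lemma \ref{l:aim} with $f=0$, $\delta=1/2$, and $A=5L$. With probability at least $c/R$, the $n$ steps stay in $[-11u,-9u]\times[-9u,9u]$ and end in row $y(z)-y$. If the remaining increments are those of the reversal of $\omega$, then they trace the reversal of $\omega+(w,-y)$ for some $|w|\leq3u$, and this translate is a sweep. These events are disjoint for distinct pairs $(\omega,y)$. Summing over $y$ and then over $\omega$ gives a total probability of at least $c$.
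\end{proof}

The next lemma is a version of the classical estimate for avoiding a half-line; compare \cite{LL}. We include a proof of the form that we need.

\begin{lemma}[passing between scales]\label{l:escape}
There is an integer $r_0$ with the following property. Let $r_0\leq r\leq s$ be integers, and start a simple random walk at $z\in Q(s)$ with $|x(z)|\leq r$ and $y(z)\geq100r$. With probability at least $c\sqrt{r/s}$, the walk leaves $Q(s)$ before it hits $\Lambda\cup Q(r)$, and does so at distance at least $s/10$ from $\Lambda$.
\end{lemma}

\begin{proof}
In this proof $|z|$ is the Euclidean norm. Let $h(z)=\sqrt{(|z|-x)/2}$, which is the imaginary part of $\sqrt z$ on the plane slit along the positive axis, and put
\[
F(z)=h(z)+|z|^{-1}+\frac{y^2-x^2}{s^{3/2}}.
\]
Let $z\notin\Lambda$ with $|z|$ large. At $z$ and its four neighbors, $h$ agrees with the imaginary part of a single local branch of the square root. By Taylor's theorem, the discrete Laplacian of $h$ at $z$ is $O(|z|^{-7/2})$. That of $|z|^{-1}$ is $(1+o(1))|z|^{-3}$, and that of $y^2-x^2$ vanishes. Hence $F$ is discretely subharmonic off $\Lambda\cup Q(r)$ when $r_0$ is large.

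At the starting point, $F\geq7\sqrt r$. At a point where the walk enters $\Lambda\cup Q(r)$, we have $F\leq4\sqrt r$. At an exit point of $Q(s)$ within distance $s/10$ of $\Lambda$, we have $x>s$ and $|y|\leq s/10$, so $F\leq\sqrt s/4+1/s-0.99\sqrt s\leq0$. At every other exit point, $F\leq C\sqrt s$. If $P$ is the probability in the statement, then optional stopping gives $7\sqrt r\leq4\sqrt r+CP\sqrt s$.
\end{proof}

\subsection{Proof of Theorem \ref{t:q}}\label{ss:proof}

Let $t$ be large, let $s=\lceil\sqrt t\log t\rceil$, and let $\tau$ be the exit time of $Y$ from $Q(s)$. Initial segments of clear paths are clear, so \eqref{e:clear} gives
\begin{equation}\label{e:exit}
q_{t+1}\geq\PP(Y[0,\tau]\text{ is clear})-\PP(\tau<t),\qquad\PP(\tau<t)\leq Ce^{-c\log^2t}.
\end{equation}

\emph{Step 1: there are many regular scales.}
With probability at least $c$, the walk begins by going straight to $(0,100r_0)$. By Lemma \ref{l:escape}, $Y[0,\tau]$ avoids $\Lambda$ with probability at least $cs^{-1/2}$. Thus, $q_t\geq t^{-1/4-o(1)}$ and $a_n\geq n^{3/4-o(1)}$. By Lemma \ref{l:pliss}, at least $k/3-o(k)$ of the first $k$ scales are regular. Discard a bounded number of small ones and keep every seventeenth of the rest. We obtain sizes $u_1<\dots<u_M$, each of the form $L\sqrt n$ with $n$ large and regular, such that
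\[
M\geq c\log s,\qquad u_1\geq100r_0,\qquad u_{j+1}\geq10^5u_j,\qquad s\geq10^5u_M.
\]

\emph{Step 2: one event for each set of sizes.}
For $J\subset\{1,\dots,M\}$, let $D_J$ be the event that $Y$ does the following. It goes straight to $(0,100r_0)$, and we set $r=r_0$. Then, for each $j\in J$ in increasing order,
\begin{itemize}
\item it leaves $Q(2u_j)$ as in Lemma \ref{l:escape}, avoiding $\Lambda\cup Q(r)$;
\item it traces a reversed sweep of size $u_j$ as in Lemma \ref{l:insert}, and we reset $r=16u_j$.
\end{itemize}
Finally, it leaves $Q(s)$, avoiding $\Lambda\cup Q(r)$.

By (S1), each reversed sweep ends at a site where Lemma \ref{l:escape} applies with the new value of $r$. When we multiply the bounds using the strong Markov property, the square roots telescope. There is therefore a constant $c_0>0$ such that
\begin{equation}\label{e:DJ}
\PP(D_J)\geq c_0^{|J|+1}s^{-1/2}\quad\text{for all }J.
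\end{equation}
On $D_J$, the walk stays in $Q(s)$ until the end of the last stage, which is thus the time $\tau$. By (S2), $J$ is exactly the set of $j$ for which $Y[0,\tau]$ visits $[6u_j,14u_j]\times\{0\}$. Hence the events $D_J$ are pairwise disjoint.

\emph{Step 3: each event produces a clear path.}
Assume that $D_J$ occurs, and run the fresh process from $Y_\tau$ back to the origin. The worm traverses the sweeps in decreasing order of size. Before the sweep of size $u_j$ begins, the worm has not visited $Q(16u_j)$, so this square contains no hole. Outside the sweeps, the worm does not visit $\Lambda$. By induction and (S3), there is no hole on $\Lambda$ at the beginning or at the end of any sweep, and none when the worm reaches the origin. Thus, $Y[0,\tau]$ is clear.

\emph{Step 4: summing over the choices.}
By \eqref{e:DJ} and the binomial theorem,
\[
\PP(Y[0,\tau]\text{ is clear})\geq\sum_J\PP(D_J)\geq c_0(1+c_0)^Ms^{-1/2}\geq c_0s^{-1/2+c}.
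\]
Substituting this into \eqref{e:exit} completes the proof. \qed

\section{Bounds on the number of holes}\label{s:final}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $q_t$ is nonincreasing, $a_n\geq nq_n$, and the lower bound follows from Theorem \ref{t:q}.

For the upper bound, let $\beta=999/1000$, and let $M$ be the number of very regular scales among $4,\dots,4^k$. We always have $a_{4n}\leq4a_n$. Hence Theorem \ref{t:deficit} and Lemma \ref{l:pliss} give, respectively,
\[
\log_4a_{4^k}\leq k-cM+C\qquad\text{and}\qquad\log_4a_{4^k}\leq\beta k+(1-\beta)M.
\]
Use the first bound when $M\geq k/2$ and the second when $M<k/2$. In both cases, $\log_4a_{4^k}\leq(1-c')k+C$ for a constant $c'>0$. Monotonicity of $a_n$ extends this to all $n$, and decreasing $\varepsilon$ absorbs the constants.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:as}]
By Lemma \ref{l:moments}, $\PP(S_n>Ca_n\log n)\leq n^{-2}$ for a suitable $C$. For the other direction, take $k=\lceil C\log n\rceil$ disjoint blocks of $m=\lfloor n/k\rfloor$ steps in $[0,n]$. Concavity gives $a_m\geq a_n/(2k)$ for large $n$. By \eqref{e:subadd} and Lemma \ref{l:moments},
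\[
\PP\big(S_n<a_n/(4k)\big)\leq(1-c)^k\leq n^{-2}.
\]
By the Borel--Cantelli lemma, $\log S_n=\log a_n+O(\log\log n)$ almost surely. Now apply Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fluct}]
The upper bound follows from Lemma \ref{l:moments}. For the lower bound, define $\zeta>0$ by $4-\zeta=4^{1-\varepsilon/2}$. If $n$ is regular and $a_{4n}>(4-\zeta)a_n$, then $4n$ is also regular. By the upper bound in Theorem \ref{t:main}, this cannot continue indefinitely. Since there are infinitely many regular scales, infinitely many of them satisfy $a_{4n}\leq(4-\zeta)a_n$. Let $n$ be a large scale of this kind.

Fix $\eta>0$ with $4(1-\eta)^2-6\eta\geq4-\zeta/2$, and let $m=\lceil(1-\eta)n\rceil$. By Lemma \ref{l:moments} and concavity, there is $A\geq1$ such that, with probability at least $c$, a block of $m$ steps has $N\geq(1-\eta)^2a_n$ and stays within distance $AR$ of its start. Ask that the walk begin with four such blocks, separated by three fast paths as in Lemma \ref{l:fast} with $\gamma(t)=(10At,10At)$. This takes at most $4n$ steps and has probability at least $c$.

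Let $\varphi_i$ be a $(1/R)$-Lipschitz function with values in $[0,1]$ that equals $1$ within distance $AR$ of the start of the $i$-th block and vanishes beyond distance $2AR$. The four supports are disjoint. At the end of the $i$-th block, $\varphi_i(H_t)\geq(1-\eta)^2a_n$ by Lemma \ref{l:compare}. Later blocks share no row or column with the support of $\varphi_i$, so they leave $\varphi_i(H_t)$ unchanged. Each later fast path changes it by at most $\eta a_n$. Therefore, with probability at least $c$,
\[
S_{4n}\geq\big(4(1-\eta)^2-6\eta\big)a_n\geq a_{4n}+\zeta a_n/2.
\]
It follows that $\Var(S_{4n})\geq c(\EE S_{4n})^2$ along an infinite sequence of scales. Since $S_{4n}\geq0$, the standardized variables are bounded below by a constant along this sequence. They cannot converge to a standard normal variable.
\end{proof}

\end{document}
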